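# A short proof of Berger's coinductive characterisation of uniform continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger characterised the uniformly continuous maps $[-1,1]^n\to[-1,1]$ by a nested coinductive and inductive definition. We give a shorter constructive proof, for all $n\ge 0$. Both directions follow from one lemma about properties that hold on all sufficiently small boxes. The proof needs no digital systems, no well-founded ordering and no record of which inputs have been read.

## 1. The theorem

Let $I=[-1,1]$ and $Q=I\cap\mathbb Q$. The letter $d$ ranges over the digits $-1,0,1$, and $\delta,\varepsilon$ range over positive rationals. Put $I_d=[\frac{d-1}2,\frac{d+1}2]$.

Fix $n\ge0$. Unless stated otherwise, functions are maps $I^n\to\mathbb R$. For $1\le i\le n$, let $a_{i,d}:I^n\to I^n$ replace the coordinate $x_i$ by $(x_i+d)/2$.

Call a set $Y$ of functions **read-closed** if, for every $f$ and every $i$,

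$$
f\circ a_{i,d}\in Y\text{ for all three digits }d\quad\Longrightarrow\quad f\in Y. \tag{R}
$$

For a set $X$ of functions, put

$$
W(X)=\{f:\ f[I^n]\subseteq I_d\text{ and }2f-d\in X\text{ for some }d\}.
$$

Let $J(X)$ be the least read-closed set containing $W(X)$. Berger's predicate $C_n$ is the greatest fixed point of $J$ [1, §4]. Thus $C_n=J(C_n)$, and $X\subseteq J(X)$ implies $X\subseteq C_n$ (coinduction).

Write $B_\delta(p)=\{x\in I^n:|x-p|\le\delta\}$, using the maximum norm, and similarly for balls in $I$.

**Theorem** (Berger [1, Proposition 5.6]). *A function $f:I^n\to\mathbb R$ belongs to $C_n$ if and only if it is uniformly continuous with values in $I$, that is,*

$$
\forall\varepsilon\ \exists\delta\ \forall p\in Q^n\ \exists q\in Q:\qquad f[B_\delta(p)]\subseteq B_\varepsilon(q). \tag{UC}
$$

Formula (UC) is Berger's formal definition. It agrees with the usual one in classical or Bishop-style analysis. Indeed, any two points at distance at most $\delta/2$ lie in a common $B_\delta(p)$. So (UC) puts their values in $I$, at distance at most $2\varepsilon$. Conversely, take $\delta$ from uniform continuity at accuracy $\varepsilon/2$, and take $q\in Q$ within $\varepsilon/2$ of $f(p)$.

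The proof must be constructive, because its purpose is to translate between moduli of continuity and trees that read and write signed digits.

### Previous work

Berger derives membership in $C_n$ from a general result on *digital systems*, which he proves by coinduction and well-founded induction [1, Proposition 5.2]. His system is indexed by triples consisting of a function, a modulus and a list of digits already read. These are ordered lexicographically by modulus and list length. He proves the converse by induction on the precision, with a side induction on $J$.

Miyamoto, Nordvall Forsberg and Schwichtenberg formalised the one-variable case in Minlog [4]; see also [3]. Spreen extended the characterisation to digit spaces [5, §10], a generality not considered here. The corresponding representation of functions on discrete streams is due to Ghani, Hancock and Pattinson [2]. For the theorem in $n$ variables, the simplest earlier proof I know is Berger's.

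### What is new

The contribution is the proof. We allow restriction to *every* rational box, including those that cannot be reached by reading digits. Rule (R) can then be handled once, for arbitrary sets of functions, in the Locality Lemma below. Each half of that lemma gives one direction of the theorem. Section 5 compares the proofs in detail. No result of the cited papers is used.

## 2. Locality

We use one fact about digits. For rational $q$,

$$
I\cap[q-\tfrac14,q+\tfrac14]\subseteq I_d\quad\text{for some }d. \tag{D}
$$

Take $d=-1$, $0$ or $1$ according as $q<-\frac14$, $|q|\le\frac14$ or $q>\frac14$.

A **zoom** is a map $c:I^n\to I^n$ of the form

$$
c(x)=(p_1+r_1x_1,\ \dots,\ p_n+r_nx_n),\qquad p_i,r_i\in\mathbb Q,\quad 0<r_i\le1 .
$$

It is a **$\delta$-zoom** if every $r_i\le\delta$. The identity and the maps $a_{i,d}$ are zooms. A composite of zooms is a zoom, and the factors $r_i$ multiply. For any set $X$ of functions, define

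$$
\operatorname{Loc}X=\{f:\ \text{for some }\delta,\ \ f\circ c\in X\text{ for every }\delta\text{-zoom }c\}.
$$

**Locality Lemma.**

*(a) $\operatorname{Loc}X$ is read-closed, for every $X$.*

*(b) If $Y$ is read-closed, then $\operatorname{Loc}Y\subseteq Y$.*

*Proof.* (a) Suppose $f\circ a_{i,d}\in\operatorname{Loc}X$ for all three $d$, and take a common witness $\delta\le\frac12$. Let $c$ be a $\delta/2$-zoom. By (D), its $i$-th component $c_i$ takes values in some $I_d$. Replacing $c_i$ by $2c_i-d$ gives a $\delta$-zoom $c'$ with $c=a_{i,d}\circ c'$. Hence $f\circ c=(f\circ a_{i,d})\circ c'\in X$.

(b) If $\delta$ witnesses $f\in\operatorname{Loc}Y$, then so does $2\delta$. Indeed, for a $2\delta$-zoom $c$ and any digits $d_1,\dots,d_n$, the map $c\circ a_{1,d_1}\circ\dots\circ a_{n,d_n}$ is a $\delta$-zoom, so

$$
f\circ c\circ a_{1,d_1}\circ\dots\circ a_{n,d_n}\in Y.
$$

Rule (R) removes the last $n$ factors one at a time, leaving $f\circ c\in Y$. Repeated doubling gives a witness that is at least $1$. Now take $c$ to be the identity. ∎

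## 3. Proof of the theorem

Call $g$ **$\varepsilon$-flat** if $g[I^n]\subseteq I\cap[q-\varepsilon,q+\varepsilon]$ for some rational $q$. We may require $q\in Q$, by moving $q$ to the nearest point of $I$. Let $F_\varepsilon$ be the set of $\varepsilon$-flat functions.

Every ball $B_\delta(p)$ with $p\in Q^n$ is the image of a $\delta$-zoom. Conversely, the image of a $\delta$-zoom $c$ lies in $B_\delta(c(0))$. So the set of functions satisfying (UC) is exactly

$$
U=\bigcap_\varepsilon\operatorname{Loc}F_\varepsilon .
$$

**Proof that $U\subseteq C_n$.** Let $f\in U$. For every sufficiently small zoom $c$, the function $g=f\circ c$ is $\frac14$-flat. By (D), it takes values in some $I_d$.

Moreover, $2g-d\in U$. It takes values in $I$. Given $\varepsilon$, the function $g\circ c'=f\circ(c\circ c')$ is $\varepsilon/2$-flat for all sufficiently small zooms $c'$, because $c\circ c'$ is at least as small as $c'$. Then $(2g-d)\circ c'$ is $\varepsilon$-flat.

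Thus $f\circ c\in W(U)\subseteq J(U)$ for all sufficiently small $c$. Part (b) gives $f\in J(U)$. Hence $U\subseteq J(U)$, and coinduction gives $U\subseteq C_n$.

**Proof that $C_n\subseteq U$.** We show $C_n\subseteq\operatorname{Loc}F_{2^{-k}}$ by induction on $k$. The right side is read-closed by (a), and $C_n=J(C_n)$ is the least read-closed set containing $W(C_n)$. So we need only consider $f$ with $f[I^n]\subseteq I_d$ and $2f-d\in C_n$.

For $k=0$, every $f\circ c$ is $1$-flat, with $q=0$. For $k>0$, the induction hypothesis says that $(2f-d)\circ c$ is $2^{1-k}$-flat for all sufficiently small $c$. For those $c$, the function $f\circ c$ is $2^{-k}$-flat. ∎

## 4. Consequences

**Real numbers.** For $n=0$, a function is a real number. The theorem then says that $x\in C_0$ exactly when $x\in I$ and $x$ has rational approximations of every precision. This is the equivalence of the signed digit and Cauchy representations, which is proved separately in [1, Lemma 3.2].

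**Composition** [1, Proposition 4.2]. *If $f\in C_n$ and $g_1,\dots,g_n\in C_m$, then $f\circ(g_1,\dots,g_n)\in C_m$.*

*Proof.* By the theorem, it suffices to check (UC). Given $\varepsilon$, choose $\delta$ for $f$. Then choose a radius $\eta$ that works for all the $g_i$ at accuracy $\delta$. For $p\in Q^m$, the map $(g_1,\dots,g_n)$ sends $B_\eta(p)$ into some $B_\delta(p')$ with $p'\in Q^n$. In turn, $f$ sends this ball into some $B_\varepsilon(q)$ with $q\in Q$. ∎

Berger notes this route in a comment in the arXiv source of [1]. He prefers a longer direct proof because it yields a better program.

**The inner fixed point.** If $X$ is closed under precomposition with zooms, then

$$
J(X)=\operatorname{Loc}W(X).
$$

Indeed, $W(X)$ is then also closed under zooms, so $W(X)\subseteq\operatorname{Loc}W(X)$, and (a) gives $J(X)\subseteq\operatorname{Loc}W(X)$. Part (b) gives $\operatorname{Loc}W(X)\subseteq\operatorname{Loc}J(X)\subseteq J(X)$. On such sets, the inner inductive definition just says that a digit can be written on every small box.

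## 5. Strength and comparison

### The proof is constructive in Berger's sense

Berger works in intuitionistic logic with strictly positive inductive and coinductive definitions. His reals are abstract, and true disjunction-free facts about them may be used as axioms. Sections 2 and 3 stay within this setting.

- A zoom is given by $2n$ rationals, so $\operatorname{Loc}X$ and $U$ are defined by formulas of the system.
- All case distinctions concern digits or comparisons of rationals.
- Every rational approximation to a function value comes from a hypothesis.
- No compactness, fan theorem or choice principle is used.

The proof therefore has computational content in both directions. From (UC) it builds a tree as follows. Obtain $\delta$ for $\varepsilon=\frac14$. Read digits of all inputs until they determine a $\delta$-zoom $c$. Write the digit $d$ given by (D), and continue with $2(f\circ c)-d$. Like the algorithm from Berger's proof, this reads the inputs in rounds. No gain in efficiency is claimed.

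### What has been removed

| Ingredient of the proof in [1] | Here |
|---|---|
| Digital systems and Proposition 5.2 | Not needed: the coinduction is on $U$ itself |
| Triples $(f,m,[d_1,\dots,d_k])$ and their associated functions | Not needed |
| A lexicographic relation, its well-foundedness, and induction along it | Doubling one rational number |
| Three cases: writing, continuing a round of reads, finishing a round | One argument for all small zooms |
| Updating the function and its modulus after each round of reads | Not needed: in (b), $f$ is fixed and continuity does not occur |
| A separate proof for $n=0$ | Included |

The fifth row applies even in one variable. There Berger's ordering reduces to ordinary induction on the modulus, but uniform continuity and an improved modulus must still be carried through each reading step.

The program for digital systems in [1] also relies on a realizer for well-founded induction, whose correctness is stated there without proof (Proposition 5.1). That dependency disappears.

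### What has been kept

The digit selection (D) and the induction on the precision are Berger's. Part (a) is a Lebesgue number argument, and it is the abstract form of his step that combines three moduli. The bound $\delta\le\frac12$, which he leaves unstated, is needed in that step too. Part (b) is the familiar subdivision argument. The saving comes from stating both for arbitrary sets of functions and arbitrary rational boxes, so that (UC) is already in the form to which they apply.
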